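\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Factoring Cohomological Hall Algebras]{On factoring the Cohomological Hall Algebra of an acyclic quiver into subalgebras}
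\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi proved that the Cohomological Hall Algebra of a Dynkin quiver not of type $E_8$ is an ordered product of subalgebras indexed by the positive roots. We determine for all acyclic quivers and all generic stability conditions when such a factorization exists. The condition is that every stable representation be rigid and one-dimensional at some vertex. We also show that in type $E_8$ no choice of root subalgebras makes Rim\'anyi's theorem true.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quiver without oriented cycles, and let $G_\gamma$ be the base change group of the space $V_\gamma$ of its representations with dimension vector $\gamma$. Kontsevich and Soibelman \cite{KS} made
$$\HH=\bigoplus_\gamma H^*_{G_\gamma}(V_\gamma)$$
into an associative algebra, the Cohomological Hall Algebra (COHA) of $Q$. The COHA $\HH^{A_1}$ of a single vertex is an exterior algebra.

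Two kinds of decompositions of $\HH$ are known. The first kind is into {\em subalgebras}. Rim\'anyi \cite{Ri}, extending the case $A_2$ from \cite{KS}, showed that in types $A_n,D_n,E_6,E_7$ the COHA is the ordered product of subalgebras isomorphic to $\HH^{A_1}$, one for each positive root. His construction needs a coordinate of the root equal to $1$, and the highest root of $E_8$ has none. He noted that the obvious substitute is not closed under multiplication, which leaves open whether some other choice is. Allman \cite{Al} carried the construction over to acyclic quivers that are partitioned into Dynkin subquivers.

The second kind is into {\em vector spaces}. Franzen and Reineke \cite{FR} and Davison and Meinhardt \cite{DM} proved that for any quiver and any stability condition $\HH$ is the ordered tensor product of its semistable COHAs. These factors are subquotients of $\HH$, and they are placed in $\HH$ by linear sections. The sections need not be multiplicative: for the Kronecker quiver, \cite{FR2} exhibits a semistable relation that fails for the lifts chosen there.

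In this paper we decide when a decomposition of the second kind can be made into one of the first kind. The results are stated in Theorem \ref{thm:structure} and Corollary \ref{cor:all}. They are the following.

(1) For a generic stability condition, $\HH$ factors into subalgebras if and only if every stable representation is rigid and is one-dimensional at some vertex.

(2) The extension of Rim\'anyi's theorem to $E_8$ is false for every orientation, even if the subalgebras are not required to respect the cohomological degree.

(3) The types $A_n,D_n,E_6,E_7$ are exactly the connected acyclic quivers whose COHA factors for every generic stability condition.

The existence half of (1) is a short extension of Rim\'anyi's construction, given in Section \ref{sec:structure}. The work lies in the converse. In Section \ref{sec:real} we use tilting theory to show that a subalgebra lifting $\HH^{A_1}$ along a real Schur root singles out a coordinate of that root equal to $1$. In Section \ref{sec:imaginary} we show that along an imaginary root the semistable COHA never lifts. Both proofs evaluate COHA products on direct sums with few submodules, in the spirit of the restriction argument of \cite{Ri}.

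\section{Quivers---generalities}\label{sec:quivers}

Throughout, $Q=(Q_0,Q_1)$ is a finite acyclic quiver with $n$ vertices; multiple arrows are allowed. A module is a finite dimensional complex representation of $Q$. We evaluate functions of dimension vectors on modules too. In particular the Euler form is $\chi(M,N)=\dim\Hom(M,N)-\dim\Ext(M,N)$. A module $M$ is {\em rigid} if $\Ext(M,M)=0$, {\em exceptional} if moreover $\End(M)=\C$, and {\em sincere} if it is nonzero at every vertex. A dimension vector is {\em primitive} if its coordinates have greatest common divisor $1$.

\subsection{Stability}
A stability condition is an additive map $Z:\Z^{Q_0}\to\C$ sending the simple roots to the upper half plane. A module $M\ne0$ is semistable (stable) if $\arg Z(M')\le\arg Z(M)$ (respectively $<$) for all submodules $0\ne M'\ne M$. We call $Z$ {\em generic} if non-proportional dimension vectors have different arguments. Generic stability conditions are dense.

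\begin{lemma}\label{lem:ray}
Let $Z$ be generic and $\beta$ primitive. If there is a semistable module of dimension $m\beta$ for some $m\geq1$, then there is a stable module $A$ of dimension $\beta$. If moreover $\chi(\beta,\beta)=1$, then $A$ is exceptional, and for each $m$ the only semistable module of dimension $m\beta$ is $A^m$.
\end{lemma}

\begin{proof}
By \cite[Thm.~3.3]{S2}, all modules of dimension $\beta$ have a submodule of dimension $e$ if and only if $\Ext(X,Y)=0$ for some $X,Y$ of dimensions $e,\beta-e$. If no module of dimension $\beta$ is stable, this holds for some $e$ with $\arg Z(e)>\arg Z(\beta)$. Using $X^m,Y^m$ we see that no module of dimension $m\beta$ is semistable.

Let $\chi(\beta,\beta)=1$. Since $\End(A)=\C$, the module $A$ is rigid. For $M$ semistable of dimension $m\beta$ we have $\chi(A,M)>0$. A nonzero map $A\to M$ is injective with semistable or zero cokernel, so $M\cong A^m$ by induction.
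\end{proof}

\subsection{Perpendicular categories and tilting modules}
Let $S^\perp$ consist of the modules $N$ with $\Hom(S,N)=\Ext(S,N)=0$, and define ${}^\perp S$ dually. A tilting module is a rigid module with $n$ non-isomorphic indecomposable summands. We need four standard facts.

\begin{itemize}
\item[(F1)] If $S$ is the sum of an exceptional sequence of length $r$, then $S^\perp$ and ${}^\perp S$ are exact, extension closed subcategories, each equivalent to the modules of an acyclic quiver with $n-r$ vertices \cite{GL,S1}.
\item[(F2)] If $X,Y$ are indecomposable and $\Ext(Y,X)=0$, every nonzero map $X\to Y$ is injective or surjective \cite[Lemma 4.1]{HR}.
\item[(F3)] The dimension vectors of the summands of a tilting module form a basis of $\Z^{Q_0}$ \cite{HR}.
\item[(F4)] A sincere rigid module $T$ with $n-1$ non-isomorphic indecomposable summands has exactly two indecomposable complements to a tilting module. They are the end terms of a short exact sequence with middle term in $\add T$ \cite{HU}.
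\end{itemize}

\subsection{The neighbors of an exceptional module}\label{sec:neighbors}
The following construction goes back to Bongartz \cite{Bo}. It underlies Schofield's reduction of exceptional modules to quivers with two vertices, see \cite{Rin}.

Let $A$ be sincere and exceptional. Let $B_1,\ldots,B_{n-1}$ be the indecomposable projective objects of $A^\perp$, and put $r_j=\dim\Hom(B_j,A)$.

\begin{lemma}\label{lem:bongartz}
The universal maps $B_j\to A^{r_j}$ give exact sequences
\begin{equation}\label{eq:BC}
0\to B_j\to A^{r_j}\to C_j\to0
\end{equation}
with $C_j\in{}^\perp A$ exceptional. Let $J\subset\{1,\ldots,n-1\}$ and $T_J=\bigoplus_{j\in J}B_j\oplus\bigoplus_{k\notin J}C_k$. If $\Hom(B_k,B_j)=0$ for all $j\in J$, $k\notin J$, then $A\oplus T_J$ is a tilting module.
\end{lemma}

\begin{proof}
The orbit of $A$ is dense, so an element of the path algebra $\Lambda$ that kills $A$ kills all modules of the same dimension. Hence it kills those of dimension $(1,\ldots,1)$, and it is zero. Thus $\Lambda$ embeds in a power of $A$.

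If $A$ is projective, it belongs to the unique source of $Q$, and the $B_j$ are the other indecomposable projectives. Otherwise $\Hom(A,\Lambda)=0$, and the universal extension $0\to\Lambda\to P\to A^s\to0$ has $P\in A^\perp$. As $\Hom(P,-)=\Hom(\Lambda,-)$ on $A^\perp$, the object $P$ is a projective generator of $A^\perp$. The embedding of $\Lambda$ extends to $P$ because $A$ is rigid, so $P$ too embeds in a power of $A$. In both cases we get (\ref{eq:BC}), and $\Ext(B_j,A)=0$ since $\Ext^2=0$.

Universality gives $C_j\in{}^\perp A$. Being a quotient of $A^{r_j}$, the module $C_j$ satisfies $\Ext(N,C_j)=0$ for $N=A,B_k,C_k$. Finally (\ref{eq:BC}) gives
$$\Hom(C_k,C_j)\cong\Ext(C_k,B_j)\cong\Hom(B_k,B_j).$$
So $C_j$ is exceptional, and $A\oplus T_J$ is rigid under the hypothesis on $J$. Its $n$ summands have linearly independent dimension vectors.
\end{proof}

For $J\subset\{1,\ldots,n-1\}$ let $\WW_J$ be the left perpendicular category of the simple tops, in $A^\perp$, of the $B_l$ with $l\notin J$. By (F1) it is the module category of an acyclic quiver with $|J|+1$ vertices. It contains $A$, and $B_j,C_j$ for $j\in J$.

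The quiver of $\WW_{\{j\}}$ has two vertices, and $B_j\oplus A$ and $A\oplus C_j$ are tilting modules for it. So either it is $A_2$, or it is a generalized Kronecker quiver and $B_j,A,C_j$ are consecutive preprojective or consecutive preinjective modules. In every case
\begin{equation}\label{eq:shorter}
\text{$B_j$ or $C_j$ has smaller length than $A$ in $\WW_{\{j\}}$.}
\end{equation}

\section{COHA of $Q$}\label{sec:coha}

Cohomology has coefficients in a field $\kk$ of characteristic $0$. The space $\HH_\gamma=H^*_{G_\gamma}(V_\gamma)$ consists of the polynomials in the Chern roots $\omega_{i,1},\ldots,\omega_{i,\gamma(i)}$, $i\in Q_0$, that are symmetric at each vertex. Degree means polynomial degree. We write $\HH_{\N\beta}=\bigoplus_{m\ge0}\HH_{m\beta}$.

\subsection{The multiplication}
An element $f\in\HH_\gamma$ is a characteristic class $f(N)$ of families $N$ of modules of dimension $\gamma$. For a variable $z$ let $N_z$ be $N$ with an extra $\C^*$ acting by scalars, so that $z$ is added to all Chern roots. With $\eu$ the Euler class, put
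$$K(N',N'')=\frac{\prod_{a\in Q_1}\eu\Hom(N'_{t(a)},N''_{h(a)})}{\prod_{i\in Q_0}\eu\Hom(N'_i,N''_i)}.$$
This expression is multiplicative in both arguments. For single modules $X,Y$ we have $K(X_x,Y_y)=(y-x)^{-\chi(X,Y)}$. If $\Hom(N',N'')$ vanishes throughout a family then $K=\eu\Ext(N',N'')$, and if $\Ext(N',N'')$ vanishes then $K=1/\eu\Hom(N',N'')$.

By \cite[Thm.~2]{KS} the product of $f\in\HH_{\gamma'}$ and $g\in\HH_{\gamma''}$ is
\begin{equation}\label{eq:shuffle}
f*g=\sum f(\omega')\,g(\omega'')\,K(\omega',\omega''),
\end{equation}
summed over all splittings of the Chern roots into parts $\omega',\omega''$ of sizes $\gamma',\gamma''$. The product lowers degree by $\chi(\gamma',\gamma'')$. The algebra $\HH^{A_1}$ is the exterior algebra on $1,\omega,\omega^2,\ldots\in\HH^{A_1}_1$ \cite[Sect.~2.5]{KS}.

Dualizing modules, that is $\omega\mapsto-\omega$, is an anti-isomorphism onto the COHA of the opposite quiver. This is what we mean by duality below. It exchanges the roles of $B_j$ and $C_j$.

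\subsection{Localization on direct sums}
Formula (\ref{eq:shuffle}) computes a push-forward along a product of Grassmannians. The numerator of $K$ is the Euler class of a bundle with a section whose zero locus is the quiver Grassmannian of submodules, cf.\ \cite{Ri}. Thus for $M=\bigoplus_s(M_s)_{z_s}$ the localization theorem gives
\begin{equation}\label{eq:loc}
(f*g)(M)=\sum_{\sum e_s=\gamma'}\ \int_{\prod_s\Gr_{e_s}(M_s)}f(M')\,g(M'')\prod_{s\ne t}K\big((M_s')_{z_s},(M_t'')_{z_t}\big).
\end{equation}
Here $M'_s$ and $M''_s$ are the tautological submodule and quotient of $M_s$, while $M'=\bigoplus(M'_s)_{z_s}$ and $M''=\bigoplus(M''_s)_{z_s}$. Integration is against the localized Euler class. So a term depends only on the restriction of the integrand to the quiver Grassmannians, and it vanishes if one of them is empty. The $M_s$ may be families, in which case we integrate along the fibers.

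\subsection{Restriction maps}
For generic $Z$ let $\HH^\circ_\gamma$ be the equivariant cohomology of the semistable locus in $V_\gamma$, with $\HH^\circ_0=\kk$. It lives in even cohomological degrees, and for primitive $\beta$ the restriction
$$\rho_\beta:\HH_{\N\beta}\to\HH^\circ_{\N\beta}$$
is a surjective homomorphism onto the semistable COHA \cite{FR}. We also need restrictions to perpendicular categories.

\begin{lemma}\label{lem:res}
Let $\WW={}^\perp S$ be as in {\rm(F1)}, with quiver $Q'$ and simple objects $X_s$. For a dimension vector $\delta$ of $Q'$, and $f$ of dimension vector $\sum_s\delta(s)\dim X_s$, put
$$f|_\WW=f\Big(\bigoplus_s\bigoplus_{v=1}^{\delta(s)}(X_s)_{\omega_{s,v}}\Big)\in\HH^{Q'}_\delta.$$
Then $(f*g)|_\WW=f|_\WW*g|_\WW$.
\end{lemma}

\begin{proof}
In each term of (\ref{eq:loc}) we have $\Hom(M'',S)=0$ and $\chi(M'',S)=0$, so $M''\in\WW$. Hence the quotient of each copy of $X_s$ is $0$ or $X_s$. What remains is (\ref{eq:shuffle}) for $Q'$.
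\end{proof}

Let $A$ be exceptional of dimension $\beta$, and take $\WW=\add A={}^\perp(A^\perp)$. The lemma says that restriction to the open orbits of the modules $A^m$ is a homomorphism $\HH_{\N\beta}\to\HH^{A_1}$. It is surjective, since its image in each dimension contains the power sums and is closed under the cup product. If $A$ is stable, it is $\rho_\beta$ by Lemma \ref{lem:ray}. For a positive root $\beta$ of a Dynkin quiver we denote it by $\rho_\beta:\HH_{\N\beta}\to\HH^\circ_{\N\beta}$ even when no stability condition is given.

\section{Structure of acyclic COHAs}\label{sec:structure}

\begin{definition}
Let $\BB$ be a totally ordered set of primitive dimension vectors. A factorization of $\HH$ along $\BB$ is a family of unital subalgebras $\PP_\beta=\bigoplus_m\PP_{\beta,m}$, $\beta\in\BB$, with $\PP_{\beta,m}\subset\HH_{m\beta}$, such that multiplication in the given order is a bijection $\bigotimes_{\beta\in\BB}\PP_\beta\to\HH$.
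\end{definition}

The tensor product is spanned by tensors with almost all entries $1$, and trivial factors $\PP_\beta=\kk$ are allowed. Nothing is assumed about the isomorphism type of $\PP_\beta$ or about the cohomological grading.

We consider two ordered sets. For generic $Z$, let $\BB_Z$ consist of all primitive dimension vectors, listed by decreasing argument. For a Dynkin quiver, let $R(Q)=\{\beta_1,\ldots,\beta_N\}$ be the positive roots in any of the orders used in \cite{Ri}. That is, the corresponding indecomposables satisfy $\Hom(A_{\beta_u},A_{\beta_v})=\Ext(A_{\beta_v},A_{\beta_u})=0$ for $u<v$.

\begin{theorem}\label{thm:structure}
Let $Q$ be an acyclic quiver.
\begin{enumerate}
\item For generic $Z$, the algebra $\HH$ has a factorization along $\BB_Z$ if and only if every stable module is rigid and is one-dimensional at some vertex.
\item For a Dynkin quiver, $\HH$ has a factorization along $R(Q)$ if and only if $Q$ is not of type $E_8$.
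\end{enumerate}
In any such factorization all nontrivial factors are isomorphic to $\HH^{A_1}$.
\end{theorem}

The `if' part of (2) is Rim\'anyi's theorem.

\begin{corollary}\label{cor:all}
The COHA of a connected acyclic quiver has a factorization along $\BB_Z$ for every generic $Z$ if and only if the quiver is of type $A_n$, $D_n$, $E_6$ or $E_7$.
\end{corollary}

The proofs are completed in Section \ref{sec:finish}. Here we reduce them to a question about a single ray, and we construct the subalgebras.

\subsection{Reduction to one ray}

\begin{lemma}\label{lem:criterion}
Let $\BB$ be $\BB_Z$ or $R(Q)$. Let $\PP_{\beta,m}\subset\HH_{m\beta}$ be subspaces, with $\PP_{\beta,0}=\kk$. Then $\bigotimes\PP_\beta\to\HH$ is bijective if and only if every $\rho_\beta:\PP_\beta\to\HH^\circ_{\N\beta}$ is bijective.
\end{lemma}

\begin{proof}
The `if' part is the linear decomposition of \cite[Sect.~6]{FR} and \cite{Ri}; we recall why it holds for arbitrary sections. Stratify $V_\gamma$ by Harder--Narasimhan type \cite{Re1}, respectively by orbits. A stratum corresponds to a sequence $\gamma_1,\ldots,\gamma_r$ of multiples of distinct elements of $\BB$, in the given order. Its equivariant cohomology is $\bigotimes_s\HH^\circ_{\gamma_s}$. These spaces are even, so by the Gysin sequences they are the quotients of a filtration of $\HH_\gamma$ by support. A product $f_1*\cdots*f_r$ is pushed forward from the variety of modules with a filtration of type $(\gamma_s)$. This variety maps onto the closure of the stratum, isomorphically over the stratum \cite{Re1,Re2}. Hence the multiplication map is triangular, with the tensor products of the restriction maps on the diagonal.

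Conversely, suppose multiplication is bijective. Ordered products with at least two nontrivial factors are killed by $\rho_\beta$, so $\PP_{\beta,m}\to\HH^\circ_{m\beta}$ is onto. Choose complements $\PP'_{\beta,m}\subset\PP_{\beta,m}$ to the kernels. By the first part $\bigotimes\PP'_\beta$ already maps onto $\HH$. Therefore $\PP'_\beta=\PP_\beta$.
\end{proof}

So a factorization exists precisely when every $\rho_\beta$ {\em splits}, meaning that it has a section which is an algebra homomorphism and preserves dimension vectors. This depends only on the full subquiver on the support of $\beta$.

\subsection{The subalgebras}

\begin{proposition}\label{prop:exist}
Let $\beta$ be the dimension vector of an exceptional module, with $\beta(i)=1$. The elements of $\HH_{\N\beta}$ that depend only on the Chern roots at $i$ form a subalgebra, which restricts isomorphically to $\HH^{A_1}$.
\end{proposition}

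\begin{proof}
On these elements the restriction only renames the variables. Let $f\in\HH_{a\beta}$ and $g\in\HH_{b\beta}$ be two of them. In (\ref{eq:shuffle}) fix the splitting at $i$ and sum over the other vertices. We get $C\cdot f(\omega_i')g(\omega''_i)/\prod(\omega''_i-\omega'_i)$, where $C$ is the push-forward of the numerator of $K$ along the Grassmannians at the other vertices. This $C$ is a polynomial of degree $ab-\chi(a\beta,b\beta)=0$. So $f*g$ depends only on the Chern roots at $i$.
\end{proof}

\section{Real roots}\label{sec:real}

Let $A$ be a sincere exceptional module of dimension $\beta$. An {\em exterior system} is a sequence $\psi_0,\psi_1,\ldots\in\HH_\beta$ with
$$\psi_k(A_z)=z^k,\qquad\psi_k*\psi_l+\psi_l*\psi_k=0\qquad(k,l\ge0).$$
A splitting of $\HH_{\N\beta}\to\HH^{A_1}$ gives an exterior system. By Lemma \ref{lem:res} an exterior system restricts to one for each category $\WW_J$.

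For an additive function $\xi(\gamma)=\sum_i\xi_i\gamma(i)$ with values in $\kk$, put $\ell_\xi(N)=\sum_i\xi_ic_1(N_i)$. In an exterior system the lowest degree part of $\psi_0$ is $1$. The lowest degree part of $\psi_1$ is $\ell_\xi$ for a unique $\xi$, and $\xi(\beta)=1$. We call $\xi$ the {\em weight} of the system. Note that $\ell_\xi*\ell_\xi=0$.

\begin{theorem}\label{thm:real}
The weight of an exterior system is $\gamma\mapsto\gamma(i)$ for some vertex $i$. In particular $\beta(i)=1$.
\end{theorem}

\subsection{The weight $\chi(\beta,-)$}
In this subsection $\ell=\ell_{\chi(\beta,-)}$, and $U\subset V_\beta$ is the open set where $\Ext(A,N)=0$. For a family $N$ in $U$, the space $\Hom(A,N)$ is a line bundle with first Chern class $\ell(N)$. We will use the following observation three times.

\begin{lemma}\label{lem:terms}
Consider a term of (\ref{eq:loc}) with $\gamma'=\gamma''=\beta$ and $\Ext(A,M)=0$. Then $M''$ lies in $U$. Suppose in addition that $M_s$ is a fixed quotient of $A$ and that $M''_s\ne0$. Then $\Hom(A,M'')$ is spanned by the projection $A\to M''_s$. Moreover $\ell(M'')=z_s$, the modules $M''_t$ with $t\ne s$ lie in $A^\perp$, and $M'$ lies in $U$.
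\end{lemma}

\begin{proof}
The vanishing of $\Ext(A,-)$ passes to quotients, so $\dim\Hom(A,M'')=1$. The projection is a nonzero element of this space, and it lifts to $M$. Hence $\Hom(A,M)\to\Hom(A,M'')$ is onto and $\Ext(A,M')=0$.
\end{proof}

Let $N$ be the universal family on $U$. For $f,g\in\HH_\beta$ put
$$\langle f,g\rangle=(f*g)(A_z\oplus N)\in H^*_{G_\beta}(U)[z].$$
In (\ref{eq:loc}) the term with $M'=A_z$ is $f(A_z)\,g/(\ell-z)$. In all other terms Lemma \ref{lem:terms} gives $M',M''\in U$ and $\ell(M'')=z$, hence $\ell(M')=\ell(N)$. Therefore $\langle f,g\rangle$ depends only on $f|_U$ and $g|_U$, and
\begin{align}
\langle f,\ell^k\rangle-z^k\langle f,1\rangle&=f(A_z)\,\frac{\ell^k-z^k}{\ell-z},\label{eq:right}\\
\langle\ell,f\rangle-z\langle1,f\rangle&=(\ell-z)\langle1,f\rangle-f|_U.\label{eq:left}
\end{align}

\begin{lemma}\label{lem:onU}
An exterior system of weight $\chi(\beta,-)$ satisfies $\psi_k|_U=\ell^k+(\text{terms of higher degree})$.
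\end{lemma}

\begin{proof}
Let $f$ be the lowest homogeneous component of $\psi_k$ with $f|_U\ne0$. It exists because $A\in U$. The lowest degree parts of the relations of $\psi_k$ with $\psi_0$ and $\psi_1$ give $\langle f,g\rangle+\langle g,f\rangle=0$ for $g=1,\ell$. Adding (\ref{eq:left}) to the case $k=1$ of (\ref{eq:right}), we obtain
$$f|_U-f(A_z)=(\ell-z)\langle1,f\rangle.$$
Substitute $z=\ell$. We see that $f(A_z)\ne0$, so $f(A_z)=z^k$, and $f|_U=\ell^k$.
\end{proof}

\begin{proposition}\label{prop:sum}
If there is an exterior system of weight $\chi(\beta,-)$, then $A$ is not a sum of proper submodules that lie in $A^\perp$.
\end{proposition}

\begin{proof}
If $X_1,X_2\subset A$ lie in $A^\perp$, then $\Ext(A,X_1+X_2)=0$. So $X_1+X_2$ either is $A$ or lies in $A^\perp$. It suffices to exclude $X_1+X_2=A$. Assume this equality, put $Y_s=A/X_s$, and apply (\ref{eq:loc}) to
$$M=(X_1\oplus X_2)_0\oplus(Y_1)_{y_1}\oplus(Y_2)_{y_2}.$$
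By Lemma \ref{lem:terms}, in each term at most one of $Y_1'',Y_2''$ is nonzero. Say the term has type $s$ if $Y''_s\ne0$, and type $0$ if both vanish. In type $s\in\{1,2\}$ we have $M',M''\in U$, $\ell(M'')=y_s$ and $\ell(M')=y_{3-s}$. Let $\nu_s\in\kk(y_1,y_2)$ be the sum of the terms of type $s$ for $f=g=1$. It is homogeneous of degree $-1$.

In type $0$, $M''$ is a family in $U$ over a projective variety, and the torus acts trivially on it. Fix $k\geq1$ larger than the dimension of this variety. Then $\ell^k(M'')=0$, and $\psi_k(M'')=0$ by Lemma \ref{lem:onU}. So the part of degree $2k-1$ of $(\psi_k*\psi_k)(M)=0$ is $(y_1y_2)^k(\nu_1+\nu_2)$. Hence $\nu_1=-\nu_2$, and
\begin{equation}\label{eq:nu}
(1*\ell^k)(M)=y_1^k\nu_1+y_2^k\nu_2=(y_2^k-y_1^k)\,\nu_2.
\end{equation}

We claim that $\nu_2$ is a Laurent polynomial. In type $2$, the only factor that could have a pole along $y_1=y_2$ is $K((Y_1)_{y_1},(Y''_2)_{y_2})$. The space $\Hom(A,Y''_2)$ is spanned by the projection. The projection kills $X_2$, so it does not kill $X_1$. Thus $\Hom(Y_1,Y_2'')=0$, and the factor is the Euler class of a vector bundle. This proves the claim.

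The left side of (\ref{eq:nu}) is a polynomial, and $y_2^k-y_1^k$ is prime to $y_1y_2$. So $\nu_2$ is a polynomial. Having degree $-1$, it is zero, and $(1*\ell^k)(M)=0$.

But at $y_1=0$ the Chern roots of $M$ are those of $A_0\oplus N$, where $N=(X_2)_0\oplus(Y_2)_{y_2}$ lies in $U$. By (\ref{eq:right}) the value of $(1*\ell^k)(M)$ there is $y_2^{k-1}\ne0$, a contradiction.
\end{proof}

\noindent{\sl Example:} For $1\to2\leftarrow3$ and $\beta=(1,1,1)$, take $X_1,X_2$ of dimensions $(1,1,0)$ and $(0,1,1)$. Then $\nu_s=1/y_s$, so $\nu_1+\nu_2\neq0$. No exterior system has $\psi_1=\omega_{1,1}-\omega_{2,1}+\omega_{3,1}$.

\subsection{Two vertices}
From now on we fix an exterior system of arbitrary weight $\xi$, and we use the notation of Section \ref{sec:neighbors}.

\begin{lemma}\label{lem:two}
For each $j$ exactly one of the following holds:
\begin{itemize}
\item[(B)] $\xi(B_j)=0$, and every nonzero map $B_j\to A$ is injective;
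\item[(C)] $\xi(C_j)=0$, and every nonzero map $A\to C_j$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
They exclude each other since $\xi(B_j)+\xi(C_j)=r_j\geq1$. We work in $\WW_{\{j\}}$ and drop the index $j$; there $A^\perp=\add B$. By (\ref{eq:shorter}) and duality we may assume that $B$ is shorter than $A$. By (F2) all nonzero maps $B\to A$ are injective. Let $Y$ be the cokernel of one of them, so that $\chi(Y,B)=-1$ and $\chi(Y,A)=1-r$. Put $t=\xi(B)$.

Evaluate $\ell_\xi*\ell_\xi$ on $A_0\oplus B_x\oplus Y_y$. The terms with $M'=A_0$ or $M''=A_0$ vanish. By Lemma \ref{lem:terms} one term is left, with $Y''=0$ and $B''=B$. A submodule $A'\subset A$ of dimension $\dim B$ lies in $A^\perp$, so it is isomorphic to $B$. The quiver Grassmannian is smooth of the expected dimension because $A$ is rigid. Hence it is $\mathbb P\Hom(B,A)=\mathbb P^{r-1}$, with $A'=B\otimes\mathcal O(-1)$. If $h$ is the hyperplane class, then
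$$\ell_\xi(M')=y-t(y+h),\qquad\ell_\xi(M'')=t(x+h),$$
$$K(A',B_x)=\frac1{x+h},\qquad K(Y_y,B_x)=x-y,\qquad K(Y_y,A'')=-\frac{(-y)^{r-1}}{y+h}.$$
Therefore
$$0=t(x-y)(-y)^{r-1}\int_{\mathbb P^{r-1}}\Big(t-\frac y{y+h}\Big)=t\,(t\,\delta_{r,1}-1)(x-y).$$
Either $t=0$, which is (B), or $t=r=1$, which gives (C).
\end{proof}

Let $J$ be the set of indices for which (B) holds.

\subsection{Three vertices}

\begin{lemma}\label{lem:three}
If $j\in J$ and $k\notin J$, then $\Hom(B_k,B_j)=0$.
\end{lemma}

\begin{proof}
Suppose not. Nonzero maps between indecomposable projectives of $A^\perp$ are injective, so $B_k\subsetneq B_j\subsetneq A$. Also $C_k$ is a proper quotient of $A$. Hence $r_k=1$ by (\ref{eq:BC}). The composition of nonzero maps $B_k\to B_j\to A$ is never zero, so $\Hom(B_k,B_j)$ and $\Hom(B_j,A)$ are one-dimensional too.

Thus the Euler form on $A,B_j,B_k$ is that of the projectives of $1\to2\to3$. So $\WW_{\{j,k\}}$ has type $A_3$, and $A$ has length at most $3$ in it. The simple objects are then $A/B_j$, $B_j/B_k$, $B_k$, and the quiver is $1\to2\to3$. We restrict the exterior system to this quiver. Now $\beta=(1,1,1)$, and we call the Chern roots $x,y,z$.

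The category $\WW_{\{j\}}$ has type $A_2$. In it $A$ is projective and $\xi=\chi(\beta,-)$. Lemma \ref{lem:onU} gives $\psi_2(x,y,y)=x^2$ up to higher degree. Dually, $\WW_{\{k\}}$ gives $\psi_2(y,y,z)=z^2$ up to higher degree. So the lowest degree part of $\psi_2$ is
$$q=x^2-y^2+z^2+c\,(x-y)(y-z)$$
for some $c\in\kk$, and $q*q=0$. We compute $q*q$ from (\ref{eq:shuffle}), where
$$K=\frac{(y''-x')(z''-y')}{(x''-x')(y''-y')(z''-z')}.$$
First give the Chern roots at the three vertices the values $\{0,1\},\{0,2\},\{0,3\}$. Only $(x',y',z')=(1,0,0)$ and $(1,2,0)$ contribute, and the sum is
$$-\tfrac12(5+2c)+\tfrac12(9+6c)=2(c+1).$$
Next use the values $\{0,-1\},\{1,-1\},\{0,1\}$. Only $(0,-1,1)$, $(0,-1,0)$ and $(-1,-1,1)$ contribute, and the sum is
$$2c^2+(1+c)+(1+c)=2(c^2+c+1).$$
The two sums cannot both vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
The case $n=1$ is trivial. Otherwise, by Lemmas \ref{lem:bongartz} and \ref{lem:three}, $A\oplus T_J$ is a tilting module. Suppose $T_J$ is sincere. By (F4), $A$ is a quotient or a submodule of a module in $\add T_J$. By duality we may assume it is a quotient. Since $\Hom(C_k,A)=0$, the module $A$ is then a sum of submodules isomorphic to the $B_j$, $j\in J$.

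On $\WW_J$ we have $\xi=\chi(\beta,-)$, because the two functions agree on $A$ and on the $B_j$, $j\in J$. This contradicts Proposition \ref{prop:sum}, applied in $\WW_J$.

So $T_J$ vanishes at some vertex $i$. By (F3) the $i$-th coordinates of the summands of $A\oplus T_J$ generate $\Z$, whence $\beta(i)=1$. The functions $\xi$ and $\gamma\mapsto\gamma(i)$ agree on these summands, so they are equal. \qed

\section{Imaginary roots}\label{sec:imaginary}

Let $Z$ be generic, and let $\beta$ be a sincere primitive dimension vector for which stable modules exist.

\begin{theorem}\label{thm:imaginary}
If $\rho_\beta$ splits, then $\chi(\beta,\beta)=1$.
\end{theorem}

Fix a splitting $\sigma$. The moduli space $\MM$ of stable modules of dimension $\beta$ is smooth and projective of dimension $1-\chi(\beta,\beta)$, and it carries a universal family \cite{Ki}. We will prove that $H^2(\MM)=0$. We have
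$$R:=\HH^\circ_\beta=H^*(\MM)[u].$$
Let $\mathfrak n\subset R$ be the nilpotent ideal generated by $H^{>0}(\MM)$. For $f\in R$ let $f(z)$ be its image under $\mathfrak n\mapsto0$, $u\mapsto z$. Then $\sigma f(A_z)=f(z)$ for any module $A$ of dimension $\beta$.

\subsection{A commutation relation}
We use only the usual commutation relation of shuffle algebras. Let $E\in\HH_\beta\otimes\HH_\beta$ be the numerator of $K(\omega'',\omega')$. Exchanging $\omega'$ and $\omega''$ multiplies $E\cdot K(\omega',\omega'')$ by a sign $\varepsilon$. So the COHA multiplication kills
\begin{equation}\label{eq:rel}
(f\otimes g-\varepsilon\,g\otimes f)\cdot E,
\end{equation}
where the dot is the cup product. The same holds in the semistable COHA for $f,g\in R$. From now on $E$ denotes its image in $R\otimes R$. With $d=\dim V_\beta$,
$$E\equiv(u\otimes1-1\otimes u)^d\pmod{\mathfrak n\otimes R+R\otimes\mathfrak n}.$$
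Since $\sigma$ is multiplicative, the linear map $f\otimes g\mapsto\sigma f*\sigma g$ also kills the elements (\ref{eq:rel}).

To cancel the factor $E$ we work modulo maps of finite rank. For a field $L\supset\kk$, let $\VV_L$ be the quotient of $\Hom_\kk(R,L)$ by the maps whose image is finite dimensional over $\kk$. It is a module over $R\otimes L$. All tensor products are over $\kk$.

\begin{lemma}\label{lem:inj}
Every nonzero element of $\kk[u]$ acts injectively on $\VV_L$. For any $R$-module $W$, the element $E$ acts injectively on $\VV_L\otimes W$.
\end{lemma}

\begin{proof}
The first claim holds because $P(u)R$ has finite codimension in $R$ for $P\ne0$. Suppose $u\otimes1-1\otimes u$ kills $t$. The smallest $\kk$-subspace $V_0\subset\VV_L$ with $t\in V_0\otimes W$ is then finite dimensional and $u$-invariant. It is zero by the first claim. So $(u\otimes1-1\otimes u)^d$ is injective, and $E$ differs from it by a commuting nilpotent operator.
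\end{proof}

\subsection{Extremal submodules}
Let $A$ be a general module of dimension $\beta$; it is stable. Let $\mathcal S$ be the set of dimension vectors of its nonzero proper submodules. Consider their images in $\R^{Q_0}/\R\beta$. They are distinct since $\beta$ is primitive, and they lie in an open half space since $A$ is stable. They span the whole space, as a composition series of $A$ shows. So the cone they generate has at least $n-1$ extremal rays.

Call $e\in\mathcal S$ {\em extremal} if its image is the shortest one on an extremal ray. Then:
\begin{equation}\label{eq:extremal}
\parbox{0.85\textwidth}{if $e$ is congruent modulo $\beta$ to a sum of elements of $\mathcal S\cup\{0,\beta\}$, then one summand is $e$ and all others are $0$ or $\beta$.}
\end{equation}

\begin{proposition}\label{prop:divisor}
If $e$ is extremal, then $\chi(\beta-e,e)\ge-1$.
\end{proposition}

\begin{proof}
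Since $A$ is general, $\Gamma=\Gr_e(A)$ is smooth of dimension $p=\chi(e,\beta-e)$ \cite[Sect.~3]{S2}. Put $k=p-\chi(\beta-e,e)$. Suppose, contrary to the claim, that $k>p+1$.

Let $X$ be a submodule of $A$ of dimension $e$, or a family of such, and let $Y$ be a quotient of $A$ of dimension $\beta-e$. Apply (\ref{eq:loc}) to $A_z\oplus X_x\oplus Y_y$. If $A,X,Y$ have submodules of dimensions $e_1,e_2,e_3$ with sum $\beta$, then (\ref{eq:extremal}) applies to $e_1+e_2+(e+e_3)$. So there are just three terms:
\begin{equation}\label{eq:three}
\begin{split}
(\sigma f&*\sigma g)(A_z\oplus X_x\oplus Y_y)\\
={}&K(A_z,X_x\oplus Y_y)\,f(z)\,\sigma g(X_x\oplus Y_y)\\
&+K(X_x\oplus Y_y,A_z)\,\sigma f(X_x\oplus Y_y)\,g(z)\\
&+K(Y_y,X_x)\int_\Gamma\sigma f(A'_z\oplus Y_y)\,\sigma g(X_x\oplus A''_z)\,K(A'_z,X_x)K(Y_y,A''_z).
\end{split}
\end{equation}

\smallskip
{\sl Step 1: for each $z\in\kk$ the map $f\mapsto\sigma f(A'_z\oplus Y_y)\in H^*(\Gamma)[y]$ has finite rank.}

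Keep $Y$ fixed, and let $X$ be the tautological submodule on a second copy of $\Gamma$. Put $H=H^*(\Gamma)$ and
$$\eta_f(x,y)=\sigma f(X_x\oplus Y_y)/K(Y_y,X_x)\in H[x,y,(x-y)^{-1}].$$
Divide (\ref{eq:three}) by $K(Y_y,X_x)K(Y_y,A_z)K(A_z,X_x)$. As $K$ is multiplicative, the result is
$$T(f\otimes g)=a\,f(z)\,\eta_g(x,y)+b\,\eta_f(x,y)\,g(z)+w_g(x,z)\,\eta_f(z,y),$$
where
$$a=\frac{K(A_z,Y_y)}{K(Y_y,A_z)}=\pm(y-z)^{-k},\qquad b=\frac{K(X_x,A_z)}{K(A_z,X_x)}\equiv\pm(x-z)^{-k}\pmod{H^{>0}},$$
and $w_g(x,z)\in\End_\kk(H)[x,z,(x-z)^{-1}]$ is the operator
$$\alpha\mapsto\int_\Gamma\alpha\cdot\sigma g(X_x\oplus A''_z)/K(A''_z,X_x).$$
Neither $b$ nor $w_g$ involves $y$. The map $T$ kills the elements (\ref{eq:rel}).

Specialize $x,z$ to distinct elements of $\kk$, keeping $y$ as a variable. Let $\VV=\VV_{\kk(y)}$, and let $\eta(x)\in H\otimes\VV$ be the class of $f\mapsto\eta_f(x,y)$. We must show that the function $\eta$ on $\kk$ is zero.

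Regard $T(f\otimes g)$ and $T(g\otimes f)$ as functions of $f$ modulo finite rank, depending linearly on $g$. Let $R^*$ be the linear dual of $R$, and let $\ev_z\in R^*$ be $g\mapsto g(z)$. We obtain the two elements
$$b\,\eta(x)\otimes\ev_z+\Theta\qquad\text{and}\qquad a\,\eta(x)\otimes\ev_z$$
of $H\otimes\VV\otimes R^*$, where $\Theta(g)=w_g(x,z)\eta(z)$. Indeed, for fixed $g$ the omitted terms have finite rank in $f$. Writing $E^{\rm op}$ for $E$ with its tensor factors exchanged, relation (\ref{eq:rel}) becomes
\begin{equation}\label{eq:classes}
E\cdot\big(b\,\eta(x)\otimes\ev_z+\Theta\big)=\varepsilon E^{\rm op}\cdot a\,\eta(x)\otimes\ev_z.
\end{equation}
The line $\kk\ev_z$ is an $R$-submodule of $R^*$. Lemma \ref{lem:inj} for $W=R^*/\kk\ev_z$ shows that $\Theta\in H\otimes\VV\otimes\ev_z$. Evaluating at $g=1$, we find $\Theta=w_1(x,z)\eta(z)\otimes\ev_z$.

Suppose $\eta$ is not identically zero. As $\mathfrak n$ is nilpotent, there is $r\in R$ such that the function $\zeta=r\eta$ is nonzero and is killed by $\mathfrak n$. Multiply (\ref{eq:classes}) by $r\otimes1$. Now $E$ and $E^{\rm op}$ act as $\pm(u-z)^d$, which can be cancelled by Lemma \ref{lem:inj}. For all $x\ne z$ in $\kk$ we get
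\begin{equation}\label{eq:zeta}
\Delta\cdot\zeta(x)=w_1(x,z)\,\zeta(z),\qquad\Delta=\pm(y-z)^{-k}-b.
\end{equation}
After applying a suitable $\kk(y)$-linear functional on $\VV$, we may assume that $\zeta$ takes values in $H\otimes\kk(y)$, with $\zeta(x_0)\ne0$ for some $x_0$.

Fix $z_0\ne x_0$ and solve (\ref{eq:zeta}) at $z=z_0$. This shows that for $x\ne z_0$ the value $\zeta(x)$ is given by a nonzero rational function $\zeta(x,y)\in H\otimes\kk(x,y)$. The $H^0$-component of $\Delta$ vanishes to order at most $1$ along $x=y$, and $(H^{>0})^{p+1}=0$. So $\zeta(x,y)$ has a pole of order at most $p+1$ along $x=y$.

Since $\kk$ is infinite, (\ref{eq:zeta}) is an identity of rational functions in $x,y,z$. Along $z=y$ its right side has a pole of order at most $p+1$, and its left side has a pole of order exactly $k$. This contradicts $k>p+1$, and Step 1 is proved.

\smallskip
{\sl Step 2: conclusion.} Now let $X$ and $Y$ both be fixed modules, let $z=0$, and let $x,y$ be variables. By Step 1 and its dual, both maps
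$$f\mapsto\sigma f(A'_0\oplus Y_y),\qquad g\mapsto\sigma g(X_x\oplus A''_0)$$
have finite rank. So the integral term of (\ref{eq:three}) has finite rank in $f$ and in $g$.

Let $\phi\in\VV_{\kk(x,y)}$ be the class of $f\mapsto\sigma f(X_x\oplus Y_y)$. Let $K_1,K_2$ be the coefficients of the first two terms of (\ref{eq:three}). Relation (\ref{eq:rel}) with $g=1$ shows that $\phi$ is killed by an operator of the form
$$(K_2\pm K_1)\,u^d+(\text{nilpotent}).$$
Since $K_2/K_1=\pm(y/x)^k$ and $k\neq0$, this operator is injective. So $f\mapsto\sigma f(X_x\oplus Y_y)$ has finite rank. But at $y=x$ this map sends $u^s$ to $x^s$ for every $s$, a contradiction.
\end{proof}

\noindent{\sl Example:} For the Kronecker quiver with $r$ arrows and $\beta=(1,1)$, the only $e\in\mathcal S$ is the simple root at the sink. Here $p=0$ and $k=r$, so a splitting forces $r=1$.

\subsection{Proof of Theorem \ref{thm:imaginary}}
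For extremal $e$ consider
$$h_e=(1\in\HH_{\beta-e})*(1\in\HH_e)\in\HH_\beta,$$
of degree $c_e=-\chi(\beta-e,e)\le1$. No stable module of dimension $\beta$ has a submodule of dimension $\beta-e$, so $\rho_\beta(h_e)=0$.

Let $\tilde e$ be extremal too, let $X\subset A$ have dimension $\tilde e$, and put $Y=A/X$. A term of (\ref{eq:loc}) for $h_e(X_x\oplus Y_y)$ needs submodules of $X,Y$ with dimensions $e_2+e_3=\beta-e$. Then $e+e_2+(\tilde e+e_3)\equiv\tilde e$ modulo $\beta$, and (\ref{eq:extremal}) forces $e=\tilde e$ and $e_2=0$. Hence
$$h_e(X_x\oplus Y_y)=\delta_{e,\tilde e}\,(x-y)^{c_e}.$$
So the $h_e$ are linearly independent. They are not constants, since they restrict to zero. Therefore they are at least $n-1$ independent elements of degree $1$ in the kernel of $\rho_\beta$.

The degree $1$ part of $\HH_\beta$ has dimension $n$, and it maps onto $H^2(\MM)\oplus\kk u$. Thus $H^2(\MM)=0$. As $\MM$ is projective, it has dimension $0$, that is, $\chi(\beta,\beta)=1$. \qed

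\section{Finishing the proof of Theorem \ref{thm:structure}}\label{sec:finish}

By Lemma \ref{lem:criterion}, a factorization exists if and only if every $\rho_\beta$ splits, and then $\PP_\beta\cong\HH^\circ_{\N\beta}$.

Consider part (1). If there is no stable module of the primitive dimension $\beta$, then $\HH^\circ_{\N\beta}=\kk$ by Lemma \ref{lem:ray}, and there is no condition. Otherwise we pass to the support of $\beta$. Theorems \ref{thm:imaginary} and \ref{thm:real} and Proposition \ref{prop:exist} give
$$\rho_\beta\text{ splits}\iff\chi(\beta,\beta)=1\text{ and }\beta(i)=1\text{ for some }i.$$
By Lemma \ref{lem:ray} the right side holds exactly when all stable modules with dimension vector in $\N\beta$ are rigid and one-dimensional at some vertex. In that case $\HH^\circ_{\N\beta}=\HH^{A_1}$.

For part (2), Theorem \ref{thm:real} and Proposition \ref{prop:exist} show that $\rho_\beta$ splits if and only if the root $\beta$ has a coordinate $1$. All positive roots of $A_n,D_n,E_6,E_7$ have one, while all coordinates of the highest root of $E_8$ are at least $2$. \qed

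\begin{proof}[Proof of Corollary \ref{cor:all}]
Stable modules are indecomposable, so in the listed types the condition of Theorem \ref{thm:structure}(1) always holds.

Any other connected acyclic quiver has type $E_8$ or contains an extended Dynkin subquiver. Let $\beta$ be the highest root in the first case, and the minimal imaginary root of the subquiver in the second. Some module of dimension $\beta$ has endomorphism ring $\C$. By \cite[Thm.~6.1]{S2} a general module of dimension $\beta$ is then stable for some $Z$. Stability of a given module is an open condition on $Z$, so $Z$ can be taken generic. In the first case this module is nowhere one-dimensional. In the second it is not rigid, as $\chi(\beta,\beta)\le0$.
\end{proof}

\begin{remark}
The existence criteria of Theorem \ref{thm:structure} also hold with integer coefficients. When all semistable loci are orbits, their equivariant cohomology is torsion free, and Proposition \ref{prop:exist} and the `if' part of Lemma \ref{lem:criterion} work over $\Z$. Conversely, a factorization over $\Z$ gives one over $\mathbb Q$. The hypotheses on $Q$ and $Z$ cannot be dropped from Theorem \ref{thm:imaginary}: for a one-vertex quiver with loops, or for $Z$ of constant argument, the restriction map is the identity.
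\end{remark}

\end{document}
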